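\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pbox}[3]{\begin{center}\fbox{\begin{minipage}{14cm}
\textbf{#1}\par\smallskip\textbf{Input:} #2\par\smallskip\textbf{Question:} #3
\end{minipage}}\end{center}}

\title{Complexity of deorientation problems for every vertex- and arc-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Lucchesi and Younger leads to a polynomial algorithm for making a digraph strong by deorienting as few arcs as possible. Bang-Jensen, H\"orsch and Kriesell showed that the problem becomes NP-hard if the result must be $\ell$-strong for some $\ell\geq 3$. They left open the case of 2-strong mixed graphs, and that of $\ell$-arc-strong mixed graphs for all $\ell\geq 2$, which goes back to Bang-Jensen and Yeo. We settle both questions. For every $\ell\geq 2$, both problems are NP-hard, and even APX-hard, already for $(\ell-1)$-strong orientations of simple $(2\ell+1)$-regular graphs.

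Variants of the construction show that reversing a minimum number of arcs to obtain an $\ell$-strong digraph is hard on the same class, and that finding a largest $\ell$-arc-strong partial orientation is NP-hard for every $\ell\geq 3$.

Finally, for every fixed $\ell$, we improve the known 2-approximation for $\ell$-arc-strong deorientation to a ratio below 2, even with arbitrary weights. For $\ell=2$ the ratio is $21/11$.
\end{abstract}
\noindent{\bf Keywords:} Deorientation, arc-reversal, partial orientation, vertex-connectivity, arc-connectivity, approximation

\section{Introduction}

Our graphs and digraphs are loopless, but parallel edges and arcs are permitted. An {\bf oriented graph} is a digraph $D$ whose underlying graph $UG(D)$ is simple. For $D=(V,A)$ and $X\subseteq V$, we write $\delta^+_D(X)$ and $\delta^-_D(X)$ for the sets of arcs leaving and entering $X$, and $d_D^+(X)$ and $d_D^-(X)$ for their sizes. Other notation is as in \cite{BG}. A digraph is {\bf $\ell$-strong} if it has more than $\ell$ vertices and stays strong whenever fewer than $\ell$ vertices are deleted. It is {\bf $\ell$-arc-strong} if at least $\ell$ arcs enter every nonempty proper vertex subset. The first property implies the second. A mixed graph has one of these properties if the digraph obtained by turning each edge into a digon has it.

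If arbitrary new arcs may be added, then a smallest set of arcs that makes a digraph $\ell$-arc-strong or $\ell$-strong can be found in polynomial time for every fixed $\ell$, by results of Frank \cite{frank92} and of Frank and Jord\'an \cite{FJo}. We study the situation in which only opposites of existing arcs are available. To {\bf deorient} an arc is to replace it by an edge with the same ends. Let $deor_\ell(D)$ and $deor^{arc}_\ell(D)$ be the least numbers of arcs whose deorientation makes $D$ $\ell$-strong and $\ell$-arc-strong, respectively. For $\ell=1$ the two numbers agree and are well understood.

\begin{theorem}[\cite{LY}, see {\cite[Section 13.1]{BG}}]\label{thm:LY}
The number $deor_1(D)$ can be computed in polynomial time.
\end{theorem}

Bang-Jensen and Yeo \cite{BY} showed how to compute $deor^{arc}_\ell(D)$ when $D$ is a tournament and mentioned the general case as open. The question whether Theorem \ref{thm:LY} extends to higher connectivity also appears as Problem 14.6.6 in \cite{BG}. Bang-Jensen, H\"orsch and Kriesell gave a partial answer.

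\begin{theorem}[\cite{BHK}]\label{thm:BHK}
For every $\ell\geq 3$, computing $deor_\ell(D)$ is NP-hard.
\end{theorem}

They posed the remaining cases as two open problems: the complexity of $deor_2(D)$, and that of $deor^{arc}_\ell(D)$ for any $\ell\geq 2$. In Section \ref{sec:deor} we solve both. For every $\ell\geq2$, both numbers are NP-hard to compute, and even to approximate within some absolute constant greater than 1. This holds even when the degrees are bounded and the connectivity only has to be raised by one.

Two further operations are studied in \cite{BHK}, namely reversing arcs of a digraph and orienting as many edges of a graph as possible. In Section \ref{sec:rev} we show that the hardness of reaching an $\ell$-strong digraph by reversals persists on the same restricted instances. In Section \ref{sec:partial} we extend the hardness of $\ell$-arc-strong partial orientation from $\ell=2$ to all $\ell\geq 2$. All six problems are polynomial for $\ell=1$, see \cite{BHK}, and their complexity for every $\ell\geq 2$ is now as follows.

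\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
 & $\ell$-strong & $\ell$-arc-strong\\ \hline
deorientation & NP-hard (\cite{BHK}; $\ell=2$: Theorem \ref{thm:main}) & NP-hard (Theorem \ref{thm:main})\\
reversal & NP-hard (\cite{BHK,DdG}; also Theorem \ref{thm:rev}) & polynomial (see \cite{BHK})\\
partial orientation & NP-hard (\cite{BHK,DdG}) & NP-hard (\cite{BHK}; $\ell\geq3$: Theorem \ref{thm:partial})\\ \hline
\end{tabular}
\end{center}

In Section \ref{sec:approx} we turn to algorithms. A 2-approximation for $deor_\ell^{arc}(D)$, based on packings of branchings, is given in \cite{BHK}. We obtain the ratio $2-1/(4\ell(\ell-1)^2+2\ell-1)$. We do not determine the best possible ratio.

\section{Deorientations}\label{sec:deor}

Deorienting a set $F\subseteq A$ in $D=(V,A)$ gives an $\ell$-arc-strong mixed graph exactly when
\begin{equation}\label{eq:cut}
d^-_D(X)+|F\cap\delta^+_D(X)|\geq \ell\qquad\text{for all }\emptyset\neq X\subsetneq V.
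\end{equation}
By passing to complements, we may exchange the signs $+$ and $-$ in (\ref{eq:cut}). For a fixed $\ell$, we consider the following two problems.

\pbox{$\ell$-Strong DeOrientation ($\ell$SDO) and $\ell$-Arc-Strong DeOrientation ($\ell$ASDO)}{A digraph $D$, an integer $k$.}{Is $deor_\ell(D)\leq k$? Respectively, is $deor^{arc}_\ell(D)\leq k$?}

Both belong to NP. Put $\varepsilon_0=1/1100$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\ell\geq 2$, both $\ell$SDO and $\ell$ASDO are NP-complete, and it is NP-hard to find a solution whose size is within a factor $1+\varepsilon_0$ of the minimum. This holds even if $D$ is an $(\ell-1)$-strong oriented graph and $UG(D)$ is $(2\ell+1)$-regular.
\end{theorem}

Section \ref{sec:3dm} introduces the problem we reduce from. Section \ref{sec:constr} contains the construction and a lower bound on the size of solutions, and Section \ref{sec:proof} completes the proof. Section \ref{sec:acyclic} deals with acyclic digraphs.

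\subsection{Preliminaries on 3-dimensional matching}\label{sec:3dm}

\pbox{3-Dimensional Matching with two occurrences (3DM2)}{Disjoint sets $U_1,U_2,U_3$ and a nonempty set $\cT\subseteq U_1\times U_2\times U_3$ such that each element of $U=U_1\cup U_2\cup U_3$ lies in exactly two triples of $\cT$.}{What is the largest size $\nu$ of a {\bf matching}, that is, a set of pairwise disjoint triples of $\cT$?}

We use a theorem of Chleb\'ik and Chleb\'ikov\'a.

\begin{theorem}[\cite{CC}]\label{thm:CC}
It is NP-hard to approximate 3DM2 within any constant factor smaller than $95/94$.
\end{theorem}

Let $m=|\cT|$. A {\bf cover} is a set $\cC\subseteq\cT$ such that each element of $U$ lies in a triple of $\cC$. Since each element lies in exactly two triples, $\cC$ is a cover if and only if $\cT-\cC$ is a matching. Hence a smallest cover has size $m-\nu$. Each triple meets at most three others, so a greedy choice shows $m\leq 4\nu$.

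\subsection{The construction and the main lemma}\label{sec:constr}

Each triple will be represented by a gadget with two states. One costs two arcs and serves no element, and the other costs three arcs and serves all three elements. The idea of such a gadget comes from the hardness proofs of Frederickson and J\'aJ\'a \cite{FJ} for augmentation problems. The additional difficulty here is that an arc which may be deoriented is already present, and so contributes to cuts in the opposite direction. Our gadget is arranged so that this happens at most once in each of the relevant cuts, which is what allows $\ell=2$.

Fix $\ell\geq 2$ and an instance of 3DM2. We build a digraph $D$. Take pairwise disjoint $\ell$-strong digraphs $H_0$ and $H_T$, $T\in\cT$, called {\bf hubs}. They will be specified later. The other vertices of $D$ are the {\bf terminals}: the elements of $U$, and three vertices $p_T,q_T,s_T$ for each $T\in\cT$. Each terminal is an {\bf emitter} or a {\bf receiver} and has one hub as its {\bf home}:
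\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
terminal & $u\in U_1\cup U_3$ & $u\in U_2$ & $s_T$ & $p_T$ & $q_T$\\ \hline
type & receiver & emitter & emitter & emitter & receiver\\
home & $H_0$ & $H_0$ & $H_0$ & $H_T$ & $H_T$\\ \hline
\end{tabular}
\end{center}
We add the following arcs, choosing their ends so that \emph{every hub vertex is incident with at most one of them}.
\begin{itemize}
\item Every emitter gets $\ell-1$ arcs from its home and $\ell$ arcs to its home.
\item Every receiver gets $\ell$ arcs from its home and $\ell-1$ arcs to its home.
\item For every $T\in\cT$, we add $\ell$ arcs from $H_0$ to $H_T$ and $\ell-2$ arcs from $H_T$ to $H_0$.
\item For every $T=(u_1,u_2,u_3)\in\cT$, we choose a vertex $h_T$ of $H_T$ and add five {\bf special} arcs
\[
a_T^1=p_Tq_T,\qquad a_T^2=s_Th_T,\qquad a_T^3=p_Tu_1,\qquad a_T^4=u_2q_T,\qquad a_T^5=s_Tu_3.
\]
\end{itemize}
Put $W_T=V(H_T)\cup\{p_T,q_T\}$; see Figure \ref{fig}. Every special arc goes from an emitter to a receiver or a hub vertex, and every terminal is incident with exactly two special arcs.

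\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
 tm/.style={circle,draw,fill=white,inner sep=1pt,minimum size=7mm},
 hm/.style={gray!45,line width=3pt}]
\draw[hm] (0,3.3)--(0,4.6) (3,3.3)--(3,4.6);
\foreach \x in {0,3,5.25,7.5} \draw[hm] (\x,0)--(\x,1.3);
\draw[dashed,rounded corners] (-0.8,2.75) rectangle (3.8,5.2);
\node at (-1.3,4.6) {$W_T$};
\node[draw,fill=white,minimum width=4cm,minimum height=7mm] (HT) at (1.5,4.6) {$H_T$};
\node[draw,fill=white,minimum width=8.5cm,minimum height=7mm] at (3.75,0) {$H_0$};
\node[tm] (p) at (0,3.3) {$p_T$};
\node[tm] (q) at (3,3.3) {$q_T$};
\node[tm] (u1) at (0,1.3) {$u_1$};
\node[tm] (u2) at (3,1.3) {$u_2$};
\node[tm] (s) at (5.25,1.3) {$s_T$};
\node[tm] (u3) at (7.5,1.3) {$u_3$};
\draw[->,thick] (p)--node[above]{$a^1_T$}(q);
\draw[->,thick] (s) to[bend right=35] node[right]{$a^2_T$} (HT.east);
\draw[->,thick] (p)--node[left]{$a^3_T$}(u1);
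\draw[->,thick] (u2)--node[left]{$a^4_T$}(q);
\draw[->,thick] (s)--node[above]{$a^5_T$}(u3);
\end{tikzpicture}
\caption{The special arcs of $T=(u_1,u_2,u_3)$. Grey lines join terminals to their homes. The arcs between $H_0$ and $H_T$ are not drawn.}\label{fig}
\end{figure}

We state the main lemma in a form that also covers the variants of $D$ used later. A {\bf frame} is a digraph or graph that consists of hubs (of any structure), the terminals, the special arcs, and further arcs, each of which joins a terminal to its home, or joins $H_0$ to some $H_T$ or some $p_T$. In a graph, ``arc'' is to be read as ``edge''. Thus $D$ is a frame. A set $F$ of arcs of a frame is {\bf admissible} if
\begin{itemize}
\item every terminal is incident with an arc of $F$, and
\item for every $T\in\cT$, some arc of $F$ has exactly one end in $W_T$.
\end{itemize}
For a cover $\cC$, we define
\[
F_\cC=\{a^1_T,a^2_T: T\in\cT-\cC\}\cup\{a_T^3,a_T^4,a_T^5:T\in\cC\}.
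\]
This set is admissible and has size $2m+|\cC|$.

\begin{lemma}\label{lem:main}
Given an admissible set $F$ in a frame, we can find a cover of size at most $|F|-2m$ in polynomial time.
\end{lemma}
\begin{proof}
Let $A_T$ be the set of arcs with an end in $W_T\cup\{s_T\}$. The other end of such an arc lies in $W_T\cup\{s_T\}\cup U\cup V(H_0)$, so the sets $A_T$ are pairwise disjoint.

Suppose that $|F\cap A_T|\leq 2$. Each of $p_T,q_T,s_T$ is incident with an arc of $F\cap A_T$, so one of these arcs joins two of the three vertices. It can only be $a^1_T$. This arc has both ends in $W_T$ and is not incident with $s_T$. Hence there is a second arc, which is incident with $s_T$ and has exactly one end in $W_T$. It can only be $a^2_T$. So $F\cap A_T=\{a^1_T,a^2_T\}$.

Let $\cC_0=\{T\in\cT:|F\cap A_T|\geq 3\}$ and let $U'$ be the set of elements lying in no triple of $\cC_0$. For $u\in U'$, the two special arcs at $u$ are of the form $a^i_T$ with $i\geq 3$ and $T\notin\cC_0$, so they are not in $F$. Hence $F$ contains an arc between $u$ and $H_0$. These arcs lie in no $A_T$ and are distinct for distinct $u$. It follows that $|F|\geq 2m+|\cC_0|+|U'|$. Adding to $\cC_0$ one triple containing $u$ for each $u\in U'$ gives the required cover.
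\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\mathcal F$ be a family of admissible sets in a frame such that $F_\cC\in\mathcal F$ for every cover $\cC$. Then the smallest members of $\mathcal F$ have size $3m-\nu$. From any member of size at most $(1+\varepsilon_0)(3m-\nu)$, a matching of size at least $\frac{99}{100}\nu$ can be found in polynomial time.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:main}, the minimum size is $2m+(m-\nu)$. For $F$ as in the second statement, the complement of the cover given by Lemma \ref{lem:main} is a matching of size at least
\[
3m-|F|\geq \nu-\varepsilon_0(3m-\nu)\geq(1-11\varepsilon_0)\nu=\tfrac{99}{100}\nu .\qedhere
\]
\end{proof}

As $100/99<95/94$, Theorem \ref{thm:CC} shows that minimizing over such families is NP-hard, even within a factor $1+\varepsilon_0$.

\subsection{The main proof}\label{sec:proof}

\begin{lemma}\label{lem:lower}
If deorienting $F$ makes $D$ $\ell$-arc-strong, then $F$ is admissible.
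\end{lemma}
\begin{proof}
Emitters have in-degree $\ell-1$ and receivers have out-degree $\ell-1$. The arcs leaving $W_T$ are $a^3_T$ and the $\ell-2$ arcs from $H_T$ to $H_0$, so $d^+_D(W_T)=\ell-1$. Now apply (\ref{eq:cut}).
\end{proof}

\begin{lemma}\label{lem:upper}
For every cover $\cC$, the mixed graph $M$ obtained from $D$ by deorienting $F_\cC$ is $\ell$-strong. Moreover, $D$ is $(\ell-1)$-strong.
\end{lemma}
\begin{proof}
Let $Z$ be a set of fewer than $\ell$ vertices. For every hub $H$, the digraph $H-Z$ is nonempty and strong. Let $K$ be the strong component of $M-Z$ that contains $H_0-Z$. We show that $K$ contains all vertices outside $Z$.

First let $T=(u_1,u_2,u_3)\in\cT$. The $\ell$ arcs from $H_0$ to $H_T$ are vertex-disjoint. In the other direction, $M$ contains the following $\ell$ paths, where $x,x'$ are suitable vertices of $H_T$ and $y,y'$ are suitable vertices of $H_0$:
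\begin{itemize}
\item[(i)] the $\ell-2$ arcs from $H_T$ to $H_0$;
\item[(ii)] a path $xp_Tu_1y$, which exists as $\ell-1\geq1$;
\item[(iii)] a path $x'q_Tu_2y'$ if $T\in\cC$, using the deoriented arc $a^4_T$, and a path $h_Ts_Ty'$ if $T\notin \cC$, using the deoriented arc $a^2_T$.
\end{itemize}
These paths share no terminal. They share no hub vertex either, since a hub vertex is incident with at most one arc outside its hub. So in each direction one of the $\ell$ paths avoids $Z$. Hence $K$ contains all hub vertices outside $Z$.

Now let $v\notin Z$ be an emitter. It has $\ell$ distinct out-neighbours in hubs, so it can reach $K$ in $M-Z$. It also has $\ell-1$ distinct in-neighbours in hubs, and it is the tail of an arc $vw\in F_\cC$. If $w$ is a hub vertex, take the path $wv$. Otherwise $w$ is a receiver, and we take a path $zwv$ with $z$ in the home of $w$. Altogether we have $\ell$ paths from hub vertices to $v$ that meet only in $v$. One of them avoids $Z$, so $v$ belongs to $K$.

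Finally, let $v\notin Z$ be a receiver. It has $\ell$ distinct in-neighbours and $\ell-1$ distinct out-neighbours in hubs. It is the head of an arc $wv\in F_\cC$, where $w$ is an emitter, and this gives a further path $vwz$ to a hub vertex $z$. As before, $v$ belongs to $K$. Thus $M$ is $\ell$-strong.

In each of the above systems of $\ell$ paths, all but at most one of the paths already exist in $D$. The same argument with $|Z|<\ell-1$ therefore shows that $D$ is $(\ell-1)$-strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N\geq 2\ell+1$, let $C_N^\ell$ be the digraph on $\mathbb Z_N$ with an arc from $i$ to $i+j$ for all $i$ and all $1\leq j\leq\ell$. It is an orientation of a simple $2\ell$-regular graph. It is $\ell$-strong, because after the deletion of fewer than $\ell$ vertices each remaining vertex has an arc to the next remaining one.

Let each $H_T$ be a copy of $C^\ell_{6\ell-3}$, and let $H_0$ be a copy of $C^\ell_N$ with $N=(2\ell-1)(|U|+m)+(2\ell-2)m$. With these sizes, every hub vertex is incident with exactly one arc outside its hub. Every terminal has degree $(2\ell-1)+2$. So $D$ is an oriented graph with $O(\ell m)$ vertices, $UG(D)$ is $(2\ell+1)$-regular, and $D$ is $(\ell-1)$-strong by Lemma \ref{lem:upper}.

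By Lemmas \ref{lem:lower} and \ref{lem:upper}, Lemma \ref{lem:transfer} applies both to the sets whose deorientation makes $D$ $\ell$-strong and to those whose deorientation makes it $\ell$-arc-strong. In particular,
\[
deor_\ell(D)=deor^{arc}_\ell(D)=3m-\nu,
\]
and the theorem follows from Theorem \ref{thm:CC}.
\end{proof}

\subsection{Acyclic digraphs}\label{sec:acyclic}

A different choice of hubs gives hardness on a second natural class.

\begin{theorem}
For every $\ell\geq 2$, both $\ell$SDO and $\ell$ASDO are NP-complete for acyclic oriented graphs.
\end{theorem}
\begin{proof}
Build each hub as follows. Start with one vertex, called a port, for each arc that has to be attached to the hub. There are more than $\ell$ ports. For each pair of ports, add $\ell$ new vertices, called connectors, and join each of them by digons to exactly $\ell$ ports, including that pair. After fewer than $\ell$ vertices are deleted, any two remaining ports have a common neighbour and each remaining connector is adjacent to a remaining port. So the hub is $\ell$-strong.

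Let $D$ be the resulting digraph and let $R$ be the set of arcs from ports to connectors. Obtain the oriented graph $D'$ by deleting all arcs from connectors to ports. In $D'$, connectors have out-degree 0 and lie on no cycle. A port has only one arc outside $R$, so it lies on no cycle either. All arcs between terminals go from emitters to receivers. Hence $D'$ is acyclic.

Connectors have in-degree $\ell$ in $D'$, so every solution of either problem for $D'$ contains $R$. Moreover, a set $F\supseteq R$ is a solution for $D'$ if and only if $F-R$ is a solution for $D$. The sets $F_\cC$ contain no arc of a hub, so Lemmas \ref{lem:transfer}, \ref{lem:lower} and \ref{lem:upper} give $deor_\ell(D')=deor^{arc}_\ell(D')=|R|+3m-\nu$.
\end{proof}

\section{Arc reversals}\label{sec:rev}

We next consider making a digraph $\ell$-strong by reversing as few arcs as possible. For $\ell\geq 3$, Durand de Gevigney \cite{DdG} showed that even the existence of a solution is NP-hard to decide. For $\ell=2$, existence is decided by a theorem of Thomassen \cite{Th}, and the minimization problem is shown to be NP-hard in \cite{BHK} by means of a result of H\"orsch and Szigeti \cite{HS}. It is also remarked in \cite{BHK} that no constant ratio is achievable on general digraphs. The next theorem has a smaller gap, but it holds on a much more restricted class and treats all $\ell\geq 2$ at once.

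\begin{theorem}\label{thm:rev}
For every $\ell\geq 2$, it is NP-hard to find a smallest set of arcs whose reversal makes a digraph $\ell$-strong, even within a factor $1+\varepsilon_0$. This holds even for $(\ell-1)$-strong oriented graphs whose underlying graph is $(2\ell+1)$-regular and has an $\ell$-strong orientation.
\end{theorem}
\begin{proof}
Construct $D^*$ like $D$, except that the $\ell$ non-special arcs leaving each $p_T$ go to $H_0$ instead of $H_T$. Use the hubs $C^\ell_N$, again with one vertex for each attached arc. Each $H_T$ now has $5\ell-3\geq 2\ell+1$ vertices. Then $D^*$ is a frame and an orientation of a simple $(2\ell+1)$-regular graph.

Suppose that reversing $F$ makes $D^*$ $\ell$-strong. Every terminal has in-degree or out-degree $\ell-1$ in $D^*$, so it is incident with an arc of $F$. For $T\in\cT$, let $X=W_T-p_T$, and let $Z$ consist of $p_T$ and the heads of the $\ell-2$ arcs from $H_T$ to $H_0$. Then $|Z|=\ell-1$ and no arc leaves $X$ in $D^*-Z$. So $F$ contains an arc of $D^*-Z$ entering $X$, and this arc has exactly one end in $W_T$. Hence $F$ is admissible.

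Now let $\cC$ be a cover and reverse $F_\cC$. In the proof of Lemma \ref{lem:upper}, the only path that traverses a special arc in its original direction is the path (ii). In $D^*$ we replace it by a path $xp_Ty$ with $x\in V(H_T)$ and $y\in V(H_0)$, which uses no special arc. Every other path in that proof consists of non-special arcs and opposites of arcs of $F_\cC$, so it is available after the reversal. The proof thus shows that the new digraph is $\ell$-strong and that $D^*$ is $(\ell-1)$-strong. Lemma \ref{lem:transfer} and Theorem \ref{thm:CC} complete the argument.
\end{proof}

\section{Partial orientations}\label{sec:partial}

A {\bf partial orientation} of a graph arises by orienting some of its edges. It is shown in \cite{BHK} that minimizing the number of unoriented edges in a 2-arc-strong partial orientation is NP-hard. We treat all higher arc-connectivities.

\begin{theorem}\label{thm:partial}
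For every $\ell\geq3$, it is NP-hard to find an $\ell$-arc-strong partial orientation of a graph with the minimum number of unoriented edges, even within a factor $1+\varepsilon_0$.
\end{theorem}

We need the integrality theorem for submodular flows, which is also used in Section \ref{sec:approx}.

\begin{theorem}[Edmonds and Giles \cite{EG}]\label{thm:EG}
Let $B=(V,S)$ be a digraph. Let $g$ be an integer-valued function on the nonempty proper subsets of $V$ with $g(X)+g(Y)\geq g(X\cap Y)+g(X\cup Y)$ whenever $X\cap Y\neq\emptyset$ and $X\cup Y\neq V$. Then all vertices of the polytope
\[
\{y\in[0,1]^S:\ y(\delta_B^-(X))-y(\delta_B^+(X))\leq g(X)\text{ for all }\emptyset\neq X\subsetneq V\}
\]
are integral.
\end{theorem}

The following link with edge doubling is observed in \cite{BHK} for $\ell=2$.

\begin{lemma}\label{lem:double}
Let $G=(V,E)$ be a graph and $F\subseteq E$. The edges of $E-F$ can be oriented so that the resulting mixed graph is $\ell$-arc-strong if and only if doubling the edges of $F$ makes $G$ $2\ell$-edge-connected.
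\end{lemma}
\begin{proof}
Write $d_F(X)$ for the number of edges of $F$ with exactly one end in $X$. Given such an orientation, adding the conditions for $X$ and $V-X$ gives $d_{E-F}(X)+2d_F(X)\geq 2\ell$. Conversely, suppose that this inequality holds for all $\emptyset\neq X\subsetneq V$. Let $B$ be any orientation of $(V,E-F)$ and put $g(X)=d^-_B(X)+d_F(X)-\ell$. The vector with all entries $\frac12$ lies in the polytope of Theorem \ref{thm:EG}, so this polytope contains an integral point $y$. Reversing the arcs $a$ with $y_a=1$ gives the required orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Let $G$ be the following undirected frame. Each hub is a complete graph on $2\ell+1$ vertices. Each terminal is joined to its home by $2\ell-3$ edges, each $H_T$ is joined to $H_0$ by $2\ell-4$ edges, and the special arcs are present as edges. The ends in the hubs are arbitrary. Let $\mathcal F$ be the family of edge sets whose doubling makes $G$ $2\ell$-edge-connected. By Lemmas \ref{lem:double} and \ref{lem:transfer} and Theorem \ref{thm:CC}, it suffices to show that all members of $\mathcal F$ are admissible and that $F_\cC\in\mathcal F$ for every cover $\cC$.

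Every terminal has degree $2\ell-1$. The edges with exactly one end in $W_T$ are $a^2_T,a^3_T,a^4_T$ and the $2\ell-4$ edges to $H_0$, again $2\ell-1$ in total. So all members of $\mathcal F$ are admissible.

Now double $F_\cC$ and delete fewer than $2\ell$ edges. Each hub stays connected. For each $T$, at least one of $a^2_T,a^3_T,a^4_T$ was doubled, so we can select four edges among these and their copies. Each terminal has at least $2\ell-3\geq3$ edges to its home, so the selected edges extend to four edge-disjoint paths between $H_T$ and $H_0$ that use no edge joining two hubs. With the $2\ell-4$ direct edges we have $2\ell$ edge-disjoint paths, and one of them survives. Thus all hubs lie in one component.

Similarly, for a terminal $v$ we can select three edges among the special edges at $v$ and their copies. Each ends in a hub or in a terminal with at least three edges to its home. Together with the $2\ell-3$ edges from $v$ to its home, they give $2\ell$ edge-disjoint paths from $v$ to hubs, and one of these survives. Hence the remaining graph is connected, so $F_\cC\in\mathcal F$.
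\end{proof}

\section{Approximating \boldmath$deor_\ell^{arc}(D)$}\label{sec:approx}

We now allow weights, and $\ell$ may be part of the input. Call $F\subseteq A$ {\bf feasible} if it satisfies (\ref{eq:cut}). A feasible set exists exactly when $UG(D)$ is $\ell$-edge-connected.

\begin{theorem}\label{thm:approx}
There is a polynomial algorithm which, given a digraph $D=(V,A)$, weights $w:A\to\mathbb Q_{\geq0}$ and an integer $\ell\geq 1$ such that $UG(D)$ is $\ell$-edge-connected, returns a feasible set whose weight is at most
\[
\rho_\ell=2-\frac{1}{4\ell(\ell-1)^2+2\ell-1}
\]
times the minimum.
\end{theorem}

We have $\rho_1=1$, in agreement with Theorem \ref{thm:LY}, and $\rho_2=21/11$. The algorithm starts from a vector $x$ that minimizes $\sum_a w_ax_a$ over the polytope
\[
P=\{x\in[0,1]^A:\ d^-_D(X)+x(\delta^+_D(X))\geq\ell\text{ for all }\emptyset\neq X\subsetneq V\}.
\]
We round $x$ in two ways and keep the better result. The first rounding saves on large entries of $x$, and the second on small ones. All polytopes we optimize over can be separated by minimum cut computations, so optimal vertices can be found in polynomial time \cite{GLS}.

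\subsection{Rounding with branchings}

We use the following polyhedral result on packings of branchings.

\begin{theorem}[\cite{frank79}, see also {\cite[Chapter 53]{Sch}}]\label{thm:root}
For a digraph $B=(V,S)$, a vertex $r$ and a positive integer $\ell$, all vertices of the polytope $\{z\in[0,1]^S: z(\delta^-_B(X))\geq\ell\text{ for all }\emptyset\neq X\subseteq V-r\}$ are integral.
\end{theorem}

The next lemma is a deterministic form of the sampling method of Laekhanukit, Oveis Gharan and Singh \cite{LOS}. The same bound is used by Hershkowitz, Kehne and Ravi \cite{HKR} for strong spanning subdigraphs.

\begin{lemma}\label{lem:A}
Given $x\in P$, we can find in polynomial time a feasible set $F_1$ with $w(F_1)\leq\sum_{a\in A}w_a(2x_a-x_a^2)$.
\end{lemma}
\begin{proof}
Fix $r\in V$. Define $P'$ like $P$ but only with the constraints for sets $X$ avoiding $r$, and $P''$ only with those for sets containing $r$. Both polytopes contain $x$. Let $B$ arise from $D$ by adding an opposite arc for every arc. Then $P'$ corresponds to the face of the polytope of Theorem \ref{thm:root} on which all arcs of $D$ have value 1, so it is integral. The same argument for the converse of $B$ shows that $P''$ is integral.

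Let $F'$ be the set given by a vertex of $P'$ that is optimal for the weights $w_a(1-x_a)$. Then $\sum_{a\in F'}w_a(1-x_a)\leq\sum_{a\in A} w_a(1-x_a)x_a$. Let $F''$ be given by a vertex of $P''$ that is optimal for the weights that are 0 on $F'$ and equal to $w$ elsewhere. Then $w(F''-F')\leq\sum_{a\notin F'}w_ax_a$. The set $F_1=F'\cup F''$ is feasible, and
\[
w(F_1)\leq w(F')+\sum_{a\notin F'}w_ax_a=\sum_{a\in A}w_ax_a+\sum_{a\in F'}w_a(1-x_a)\leq\sum_{a\in A}w_a(2x_a-x_a^2).\qedhere
\]
\end{proof}

\subsection{Rounding with submodular flows}

The second rounding is specific to deorientations. Informally, we double every arc and reverse some of the copies so as to reach arc-connectivity $2\ell-1$. Halving and rounding up then gives arc-connectivity $\ell$.

\begin{lemma}\label{lem:B}
Let $x\in P$, $L=\{a\in A:x_a>\frac1{2\ell-1}\}$ and $S=A-L$. We can find in polynomial time a feasible set $F_2$ with $w(F_2)\leq w(L)+(2-\frac1\ell)\sum_{a\in S}w_ax_a$.
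\end{lemma}
\begin{proof}
Let $B=(V,S)$, and let $Q$ be the set of $y\in[0,1]^S$ such that, for all $\emptyset\neq X\subsetneq V$,
\begin{equation}\label{eq:Q}
2d^-_D(X)-y(\delta^-_B(X))+2|L\cap\delta^+_D(X)|+y(\delta^+_B(X))\geq 2\ell-1.
\end{equation}
The function $d^-_D(X)+|L\cap\delta^+_D(X)|$ is the in-degree function of a digraph and hence submodular. So $Q$ is integral by Theorem \ref{thm:EG}, applied with $g(X)=2d^-_D(X)+2|L\cap\delta^+_D(X)|-(2\ell-1)$.

The left side of (\ref{eq:Q}) is the capacity entering $X$ in the following network. An arc $a\in S$ has capacity $2-y_a$ and its opposite has capacity $y_a$, while an arc of $L$ and its opposite both have capacity 2. In particular, $Q$ can be separated by minimum cuts.

Put $\alpha=2-\frac1\ell$ and $y^*_a=\alpha x_a$ for $a\in S$. Then $y^*_a\leq\alpha/(2\ell-1)=1/\ell$. So in the network for $y^*$, every $a\in A$ has capacity at least $\alpha$, and its opposite has capacity at least $\alpha x_a$. The left side of (\ref{eq:Q}) is therefore at least
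\[
\alpha\big(d^-_D(X)+x(\delta^+_D(X))\big)\geq\alpha\ell=2\ell-1 .
\]
Hence $y^*\in Q$.

Let $y$ be a vertex of $Q$ of minimum weight and put $F_2=L\cup\{a\in S:y_a=1\}$. Since $y^*\in Q$, the weight bound holds. By (\ref{eq:Q}),
\[
2\big(d^-_D(X)+|F_2\cap\delta^+_D(X)|\big)\geq 2\ell-1
\]
for all $\emptyset\neq X\subsetneq V$. The term in parentheses is an integer, so it is at least $\ell$, and $F_2$ is feasible.
\end{proof}

\subsection{The main proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
For an optimal $x\in P$, return the lighter of the sets $F_1$ and $F_2$ from Lemmas \ref{lem:A} and \ref{lem:B}. Put $t=2\ell-1$, $\gamma=\ell(t-1)^2+t$ and $\theta=\ell/\gamma$. Then $0<\theta\leq 1$ and $\rho_\ell=2-1/\gamma$. The output has weight at most $(1-\theta)w(F_1)+\theta w(F_2)$. In the bound that the two lemmas give for this expression, the coefficient of $w_a$ for $a\in S$ is at most
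\[
2(1-\theta)x_a+\theta\Big(2-\frac1\ell\Big)x_a=\Big(2-\frac{\theta}{\ell}\Big)x_a=\rho_\ell x_a .
\]
For $a\in L$ we have $x_a>1/t$, and the coefficient is
\[
(1-\theta)(2-x_a)x_a+\theta\leq\Big((1-\theta)\Big(2-\frac1t\Big)+\theta t\Big)x_a=\Big(2-\frac1t+\frac{\theta(t-1)^2}{t}\Big)x_a=\rho_\ell x_a,
\]
because $\theta(t-1)^2=1-t/\gamma$. So the output has weight at most $\rho_\ell\sum_aw_ax_a$. Since $P$ contains the incidence vectors of all feasible sets, the theorem follows.
\end{proof}

The ratio $\rho_\ell$ tends to 2 as $\ell$ grows. Avoiding this would have consequences for the weighted Directed Tree Augmentation Problem (WDTAP). Its input is an oriented tree and a set $J$ of weighted arcs on the same vertices, called links. For a tree arc $e=uv$, let $X_e$ be the vertex set of the component containing $u$ after $e$ is deleted. We seek a lightest set of links that contains a link entering each $X_e$. Neuwohner, Silina and Zlatin \cite{NSZ} obtain the ratio $1.75+\varepsilon$ when the weights have bounded ratio. For arbitrary weights, we know of no ratio below 2.

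\begin{proposition}
Let $1\leq\rho<2$. If $\rho_\ell$ can be replaced by $\rho$ for all $\ell$ in Theorem \ref{thm:approx}, then WDTAP has a polynomial $\rho$-approximation algorithm.
\end{proposition}
\begin{proof}
Take an instance of WDTAP that has a solution and put $\ell=2|J|+2$. Let $D$ contain the opposite of each link, with the weight of that link. For each tree arc $e=uv$, let $n_e$ be the number of links leaving $X_e$, and add $\ell$ copies of $uv$ and $\ell-1-n_e\geq\ell/2$ copies of $vu$. Give each copy the weight $2w(J)+1$, so that no $\rho$-approximate solution uses one.

We have $d^-_D(X_e)=\ell-1$ and $d^-_D(V-X_e)\geq\ell$. Every other nonempty proper vertex subset separates the ends of at least two tree arcs, so it has in-degree at least $\ell$. Hence a set of opposites of links satisfies (\ref{eq:cut}) if and only if the corresponding links form a solution of WDTAP.
\end{proof}

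Even for $\ell=2$, a gap remains between Theorems \ref{thm:main} and \ref{thm:approx}.

\begin{problem}
What is the best approximation ratio for $deor_2^{arc}(D)$ that can be achieved in polynomial time? Is there a ratio below 2 for $deor^{arc}_\ell(D)$ that does not depend on $\ell$?
\end{problem}

\end{document}
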